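\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ENP}{\mathsf{E}^{\mathsf{NP}}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{problem}{Problem}

\title{An FPTAS for the Volume of an ${\cal H}$-polytope\\ Implies Circuit Lower Bounds\\
---Even for 0/1 Packing Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The volume of a polytope given by linear inequalities can be approximated in randomized polynomial time. Whether it has a deterministic FPTAS has been open since the work of Dyer, Frieze and Kannan. The classical impossibility theorems concern membership oracles and do not apply to this question.

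We prove that a positive answer would solve long-standing problems in circuit complexity. It would give functions in $\ENP$ that require depth-3 circuits of size $2^{\Omega(n/\log n)}$ and logarithmic-depth circuits of size $\Omega(n\log\log n)$. It would also improve the exponent of H{\aa}stad's bound at every constant depth at least three. The same consequences follow from an additive approximation scheme for knapsack polytopes with many 0/1 constraints. They also follow from any polynomial-time approximation within ratio $\exp(m^{1-\gamma})$, where $m$ is the number of inequalities and $\gamma>0$ is fixed; the ratio $\exp(O(m))$ is known to be achievable.

The proof has two parts: an exact formula for the number of solutions of a CNF in terms of volumes, and a greedy argument that derives general depth-3 lower bounds from approximate counting for CNFs.
\end{abstract}

\section{Introduction}
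\subsection{Approximating a volume with and without random bits}
For a convex body given by a membership oracle, the role of randomness is well understood. Elekes~\cite{Elekes} and B\'ar\'any and F\"uredi~\cite{BF} showed that a deterministic algorithm making polynomially many queries must miss the volume by at least an exponential factor. Dyer, Frieze and Kannan~\cite{DFK} gave a randomized algorithm with relative error $\epsilon$ and running time polynomial in the dimension and $1/\epsilon$.

The oracle lower bound says nothing about a body whose description the algorithm can read. Lov\'asz~\cite{Lovasz} suggested in 1986 that polytopes might be easier. Their exact volume is \#P-hard to compute, both for an ${\cal H}$-polytope, given by inequalities, and for a ${\cal V}$-polytope, given as a convex hull~\cite{DF,Khachiyan}. This leaves the following well-known question (see, e.g.,~\cite{Dadush,GN}).
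\begin{quote}
Is there a deterministic fully polynomial-time approximation scheme (FPTAS) for the volume of an ${\cal H}$-polytope?
\end{quote}

\subsection{Deterministic algorithms for polytopes}
Approximation schemes are known for special families. Li and Shi~\cite{LS} and Ando and Kijima~\cite{AK1} treated the knapsack polytope, a cube cut by one inequality; see also Gunluk~\cite{Gunluk}. In~\cite{AK2}, the starting point of this paper, Ando and Kijima treated a \#P-hard family of ${\cal V}$-polytopes, as well as intersections of a constant number of cross-polytopes that contain one another's centers. Gamarnik and Smedira~\cite{GS}, Bencs and Regts~\cite{BeR}, and Guo and N~\cite{GN} treated truncated relaxations of the independence and matching polytopes of bounded-degree graphs.

The published guarantees for general ${\cal H}$-polytopes are much coarser. For $m$ inequalities in dimension $d$, Barvinok and Rudelson~\cite{BR} obtain ratio $\exp(O(m-d))$ in polynomial time. Tandon~\cite{Tandon} obtains ratio $\exp(O(d))$ in quasi-polynomial time. We know of no earlier complexity-theoretic explanation for the gap between these ratios and $1+\epsilon$.

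\subsection{Circuit lower bounds}
If some function in $\mathsf{E}=\mathsf{DTIME}(2^{O(n)})$ requires circuits of size $2^{\Omega(n)}$ at all large lengths, then the generator of Impagliazzo and Wigderson~\cite{IW} turns the algorithm of~\cite{DFK} into an FPTAS for polytopes. An FPTAS is therefore expected to exist. One could still hope to construct it by convex geometry alone, without proving anything about circuits. Kabanets and Impagliazzo~\cite{KI} showed that the analogous hope fails for polynomial identity testing. We show that it fails for volume.

The lower bounds in question lie at two old frontiers. For circuits of constant depth $D$, H{\aa}stad~\cite{Hastad} proved the size bound $2^{\Omega(n^{1/(D-1)})}$. To our knowledge the exponent $1/(D-1)$ has not been raised by any constant for any $D\ge3$. For circuits of logarithmic depth, a superlinear size bound has been sought since Valiant~\cite{Valiant}. As far as we know, both problems remain open even for functions in $\ENP$, the class decidable in time $2^{O(n)}$ with an NP oracle.

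\subsection{Contribution}
Our main result is the following.

\begin{theorem}\label{th:main}
Suppose that the volume of an ${\cal H}$-polytope has an FPTAS. Then there is $\delta>0$ such that each of the following holds for some function in $\ENP$ at infinitely many input lengths $n$.
\begin{enumerate}
\item[(i)] Its depth-3 circuits have size at least $2^{\delta n/\log n}$.
\item[(ii)] Its depth-3 circuits of bottom fan-in at most $\delta n/\log n$ have size at least $2^{\delta n}$.
\item[(iii)] Its fan-in-two circuits of depth $O(\log n)$ have size $\Omega(n\log\log n)$.
\item[(iv)] Its depth-$D$ circuits have size $2^{\Omega((n/\log^2 n)^{1/(D-2)})}$, where $D\ge4$ is any constant fixed in advance.
\end{enumerate}
\end{theorem}

Much less than a general FPTAS is needed. We call
\[
 K(A,b)=\{x\in[0,1]^d \mid Ax\le b\},\qquad A \text{ a 0/1 matrix},\quad b>0 \text{ rational},
\]
a \emph{0/1 packing polytope}. It is a knapsack polytope with many constraints and unit weights. Up to scaling, the polytopes of~\cite{GS,BeR,GN} have this form.

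\begin{problem}[Additive packing volume]\label{prob:add}
Given $A$, $b$ and $\epsilon>0$, with all numerators and denominators in unary, output a number within $\epsilon$ of $\Vol(K(A,b))$.
\end{problem}

With random bits, Problem~\ref{prob:add} is solved by testing $O(\epsilon^{-2})$ uniform points of the cube. Derandomizing this simple algorithm already meets the barrier.

\begin{theorem}\label{th:weak}
The conclusions of Theorem~\ref{th:main} follow from any one of the following.
\begin{enumerate}
\item[(a)] A polynomial-time algorithm for Problem~\ref{prob:add}.
\item[(b)] For some fixed $\gamma>0$, a polynomial-time approximation of the volume of a 0/1 packing polytope within ratio $\exp(m^{1-\gamma})$. Here $m$ counts all inequalities, including those of the cube.
\item[(c)] An FPTAS for ${\cal H}$-polytopes with coefficients in $\{0,\pm1\}$, rational right-hand sides, and at most three variables per inequality.
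\end{enumerate}
Moreover, suppose that Problem~\ref{prob:add} is solvable in time $2^{O(\log^c N)}$ on inputs of length $N$, for a rational $c\in[1,2)$. Then some function in $\ENP$ requires depth-3 size $2^{\Omega(n^{2/c-1}/\log n)}$ at infinitely many lengths. All the algorithms in this theorem may be deterministic or nondeterministic.
\end{theorem}

By (b), the power of $m$ in the ratio of~\cite{BR} cannot be lowered without new circuit lower bounds. The last bound beats the exponent $1/2$ whenever $c<4/3$, so some quasi-polynomial running times are covered too. Since nondeterminism is allowed, even short certificates for volume estimates would imply the lower bounds.

These theorems are implications. They neither construct an FPTAS nor rule one out.

\paragraph{Technique/organization}
Section~\ref{sec:reduction} expresses the fraction of satisfying assignments of a CNF as an alternating sum of volumes. Reading a count from small changes of a volume is a familiar device in \#P-hardness proofs, such as~\cite{DF} and~\cite[Section~5]{AK2}. Those proofs may use exponentially many accuracy levels, while a subexponential counting algorithm cannot. For a CNF with $n$ variables, $s$ clauses and width $w$, our polytopes have size $s\,2^{O(\sqrt{nw\log(2w)})}$, and errors are amplified by only $2^{O(\sqrt{nw\log(2w)})}$.

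Section~\ref{sec:lower} derives lower bounds from the resulting counting algorithm. We follow the method of Williams~\cite{W13}, with the PCP of Ben-Sasson and Viola~\cite{BSV}. Combining this method with Valiant's depth reduction is known (see, e.g.,~\cite{JMV}). So is checking a guessed sum of simple functions by estimating expectations of products~\cite{W18,CW}. General depth-3 circuits need a further step, because the CNFs below their top gate may overlap. We remove the overlaps by a greedy procedure whose failure itself exhibits a hard function. Chen and Lyu~\cite{CL} approach depth-3 circuits differently, through correlation bounds and a derandomized XOR lemma.

Section~\ref{sec:proofs} assembles the proofs of Theorems~\ref{th:main} and~\ref{th:weak}. Section~\ref{sec:cross} gives a similar barrier to extending the algorithms of~\cite{AK2} to many cross-polytopes.

\section{Preliminary}
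Logarithms are to base $2$, and $[B]=\{1,\dots,B\}$. The \emph{width} of a CNF is the largest number of variables in a clause. For a CNF $\varphi$, let $p(\varphi)$ be the fraction of assignments that satisfy it. To \emph{estimate} a number \emph{within} $\epsilon$ means to approximate it with additive error at most $\epsilon$. When estimating $p(\varphi)$, we may assume that $\varphi$ has at least one clause and that no clause is empty or repeats a variable.

A \emph{nondeterministic} algorithm for an estimation problem has at least one accepting path on every input, and it outputs a correct estimate on every accepting path. Such algorithms can be called as subroutines in the usual way.

A \emph{depth-$D$ circuit} has $D$ alternating layers of unbounded fan-in AND and OR gates, with literals as inputs. Its \emph{size} is the number of gates. Its \emph{bottom fan-in} is the largest fan-in in the layer next to the inputs. We write $f_n$ for the restriction of $f\colon\{0,1\}^*\to\{0,1\}$ to inputs of length $n$.

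We use four known results.

\begin{fact}[Nondeterministic time hierarchy~\cite{SFM}]\label{f:hier}
There is a language ${\cal L}\in\NTIME(2^n)\setminus\NTIME(2^{0.9n})$.
\end{fact}

A map between bit strings is a \emph{projection} if each output bit is a constant, an input bit, or a negated input bit.

\begin{fact}[{\cite[Theorem~1.1]{BSV}}]\label{f:pcp}
Let ${\cal L}\in\NTIME(2^n)$. From $x\in\{0,1\}^n$ one can compute in time $\poly(n)$ projections $Q_1,\dots,Q_t\colon\{0,1\}^r\to\{0,1\}^r$, with $r\le n+O(\log n)$, and a 3-CNF $\Gamma$ on $t$ variables, with the following property. Say that $\pi\colon\{0,1\}^r\to\{0,1\}$ \emph{passes at} $z$ if
\[
 \Gamma\bigl(\pi(Q_1(z)),\dots,\pi(Q_t(z))\bigr)=1 .
\]
If $x\in{\cal L}$, some $\pi$ passes at every $z$. If $x\notin{\cal L}$, every $\pi$ passes at no more than half of all $z$.
\end{fact}

\begin{fact}[Valiant~\cite{Valiant}]\label{f:val}
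For every constant $a$, a directed acyclic graph with $s$ edges and depth at most $a\log n$ has a set of $O_a(s/\log\log n)$ edges whose removal leaves depth at most $\frac12\log n$.
\end{fact}

A \emph{$\rho$-random restriction} independently leaves each variable free with probability $\rho$, and otherwise fixes it to a uniform bit.

\begin{fact}[{Switching lemma~\cite{Hastad}, in the form of~\cite[Chapter~4]{OD}}]\label{f:switch}
After a $\rho$-random restriction, a CNF or DNF of width at most $w$ has decision-tree depth at least $t$ with probability at most $(5\rho w)^t$.
\end{fact}

\section{Counting Solutions of a CNF by Volumes}\label{sec:reduction}
Our aim in this section is the following counting algorithm.

\begin{theorem}\label{th:count}
Suppose that Problem~\ref{prob:add} is solvable in time $2^{O(\log^cN)}$, where $c\ge1$. Let $\varphi$ be a CNF with $n$ variables, $s$ clauses and width at most $w\le n$, and let $0<\epsilon<1$. Then $p(\varphi)$ can be estimated within $\epsilon$ in time
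\begin{equation}\label{eq:time}
 2^{O\left(\left(\sqrt{nw\log(16w)}+\log(s/\epsilon)\right)^c\right)} .
\end{equation}
For a CNF of arbitrary width, the same bound holds with $w=\min\{n,\lceil\log(2s/\epsilon)\rceil\}$. The reduction is deterministic, and it also applies to nondeterministic algorithms.
\end{theorem}

\subsection{Idea for the reduction}
Split the Boolean variables into $B$ blocks. Give each block one coordinate for each of its possible values, and say that a point \emph{selects} a value if that coordinate is close to $0$. The statement ``these values are not all selected'' is then a linear inequality: the sum of the corresponding coordinates is not too small.

The statement ``every block selects some value'' is not convex, but its failure in any one block is convex. We therefore impose it by inclusion--exclusion over the blocks. This loses a factor $O(w)$ in accuracy for each block, however long the block is. Long blocks save accuracy but need more inequalities, and we balance the two costs.

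\subsection{An exact formula}
Let $\varphi$ have $n=BL$ variables, divided into $B$ blocks of $L$ variables. Put
\[
 q=2^L,\qquad \eta=\frac1{4q},\qquad h=\frac{\eta}{w}.
\]
We use coordinates $y_{i,a}$ for $i\in[B]$ and $a\in\{0,1\}^L$.

For a clause of $\varphi$, let $T\subseteq[B]$ be the set of blocks it meets, so that $1\le|T|\le w$. A \emph{forbidden tuple} of the clause is a choice $(a_i)_{i\in T}$ of values for these blocks that falsifies it. Let $P\subseteq[0,1]^{Bq}$ be defined by
\begin{align}
 y_{i,a}+y_{i,a'}&\ge2\eta &&(i\in[B],\ a\ne a'),\label{eq:pair}\\
 \sum_{i\in T}y_{i,a_i}&\ge\eta &&(\text{every forbidden tuple $(a_i)_{i\in T}$ of every clause}).\label{eq:clause}
\end{align}
For $S\subseteq[B]$, let
\begin{equation}\label{eq:PS}
 P_S=\{y\in P\mid y_{i,a}\ge h\ \text{ for all } i\in S \text{ and all } a\}.
\end{equation}
The substitution $x=\mathbf 1-y$ makes $P_S$ a 0/1 packing polytope. It has at most $Bq^2+sq^w$ constraints besides the cube. Its right-hand sides are positive multiples of $1/(4qw)$, none larger than $\max\{2,w\}$.

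\begin{lemma}\label{lem:formula}
Let $\lambda=(1-2\eta+h)^q-(1-2\eta)^q$. Then $\lambda\ge1/(8w)$, and
\[
 p(\varphi)=\lambda^{-B}\sum_{S\subseteq[B]}(-1)^{|S|}\,\Vol(P_S).
\]
\end{lemma}

We prepare the proof with two lemmas. For $a\in\{0,1\}^L$, define the cell
\[
 D_a=\{z\in[0,1]^q\mid z_a<h,\ \text{and } z_{a'}\ge2\eta-z_a\text{ for all }a'\ne a\}.
\]
Since $h\le\eta$, every $z\in D_a$ satisfies
\begin{equation}\label{eq:gap}
 z_{a'}>\eta\ge h\qquad(a'\ne a).
\end{equation}

\begin{lemma}\label{lem:cells}
The cells $D_a$ partition the set of $z\in[0,1]^q$ such that $\min_az_a<h$ and $z_a+z_{a'}\ge2\eta$ for all $a\ne a'$. Each cell has volume $\lambda/q$.
\end{lemma}
\begin{proof}
The cells are disjoint by~\eqref{eq:gap}. A point of the stated set with $z_a<h$ lies in $D_a$. Conversely, a point of $D_a$ satisfies the pair inequalities involving $a$ by definition, and the remaining ones by~\eqref{eq:gap}. Finally,
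\[
 \Vol(D_a)=\int_0^h(1-2\eta+u)^{q-1}\,du=\frac\lambda q.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:inout}
Let $\alpha=(\alpha_1,\dots,\alpha_B)$ be an assignment, written block by block, and let $D_\alpha=D_{\alpha_1}\times\dots\times D_{\alpha_B}$. If $\alpha$ satisfies $\varphi$, then $D_\alpha\subseteq P$. Otherwise $D_\alpha\cap P=\emptyset$.
\end{lemma}
\begin{proof}
Let $y\in D_\alpha$. It satisfies~\eqref{eq:pair} by Lemma~\ref{lem:cells}.

Suppose that $\alpha$ satisfies $\varphi$. Then every forbidden tuple $(a_i)_{i\in T}$ has $a_i\ne\alpha_i$ for some $i\in T$. For that $i$ we have $y_{i,a_i}>\eta$ by~\eqref{eq:gap}, so~\eqref{eq:clause} holds.

Suppose that $\alpha$ falsifies a clause, and let $T$ be the set of blocks it meets. Then $(\alpha_i)_{i\in T}$ is forbidden, while $\sum_{i\in T}y_{i,\alpha_i}<wh=\eta$. Hence $y\notin P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
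Let $F_i=\{y\mid\min_ay_{i,a}\ge h\}$. By~\eqref{eq:PS},
\[
 \sum_{S\subseteq[B]}(-1)^{|S|}\mathbf 1_{P_S}=\mathbf 1_P\prod_{i=1}^B(1-\mathbf 1_{F_i}).
\]
By Lemmas~\ref{lem:cells} and~\ref{lem:inout}, the right-hand side is the indicator of the disjoint union of the sets $D_\alpha$ over the satisfying assignments $\alpha$. There are $p(\varphi)q^B$ such sets, each of volume $(\lambda/q)^B$. Integrating gives the formula.

For the bound on $\lambda$, the mean value theorem and Bernoulli's inequality give
\[
 \lambda\ge qh(1-2\eta)^{q-1}\ge qh(1-2q\eta)=\frac1{8w}.\qedhere
\]
\end{proof}

\subsection{Algorithm and analysis}
\begin{algorithm}[estimating $p(\varphi)$ within $\epsilon$]\label{alg:count}\ \\
Input: a CNF $\varphi$ with $n$ variables and width at most $w\le n$.
\begin{enumerate}
\item Set $L=\lceil\sqrt{n\log(16w)/w}\,\rceil$ and $B=\lceil n/L\rceil$. Add unused variables to make $BL$ in all.
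\item For each $S\subseteq[B]$, compute an estimate $V_S$ of $\Vol(P_S)$ within $\epsilon(16w)^{-B}$.
\item Output $\lambda^{-B}\sum_S(-1)^{|S|}V_S$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:count}]
We may assume that $1/\epsilon$ is an integer. By Lemma~\ref{lem:formula}, the error of Algorithm~\ref{alg:count} is at most $(8w)^B\cdot2^B\cdot\epsilon(16w)^{-B}=\epsilon$.

Put $\Lambda=\sqrt{nw\log(16w)}$. Since $w\le n$,
\[
 wL\le\Lambda+w=O(\Lambda),\qquad B\log(16w)\le\Lambda+\log(16w)=O(\Lambda).
\]
Step~2 therefore makes $2^{O(\Lambda)}$ calls to Problem~\ref{prob:add}. The length $N$ of each call is polynomial in $B$, $s$, $q^w$, $(16w)^B$ and $1/\epsilon$. Thus $\log N=O(\Lambda+\log(s/\epsilon))$, which gives~\eqref{eq:time}.

For a CNF of arbitrary width, first delete every clause with more than $\lceil\log(2s/\epsilon)\rceil$ variables. Each deleted clause is false with probability at most $\epsilon/(2s)$, so $p(\varphi)$ changes by at most $\epsilon/2$. Then run Algorithm~\ref{alg:count} with error $\epsilon/2$.
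\end{proof}

\section{From Counting to Depth-3 Lower Bounds}\label{sec:lower}
We now show that a counting algorithm for CNFs gives lower bounds against depth-3 circuits. No geometry is involved in this section.

\begin{theorem}\label{th:lower}
Let $k=k(n)$ and $w=w(n)$ be positive integers computable in time $\poly(n)$, with $k/\log n\to\infty$ and $k\le n/20$ for large $n$. We also allow $w=\infty$. Suppose that a nondeterministic algorithm estimates $p(\varphi)$ within $2^{-5k}$ in time $O(2^{n/2})$, for every CNF $\varphi$ with at most $2n$ variables, at most $3\cdot2^k$ clauses and width at most $w$.

Then there is $f\in\ENP$ such that, for infinitely many $n$, the function $f_{3n}$ has no depth-3 circuit of size at most $2^{k}$ and bottom fan-in at most $w$.
\end{theorem}

\subsection{Idea for the proof}
Fix ${\cal L}$ as in Fact~\ref{f:hier}, and use the notation of Fact~\ref{f:pcp}. For large $n$ we may take $r=2n-1$, by adding ignored bits to $z$ and constant bits to each $Q_l(z)$. Call a CNF on $r$ variables \emph{admissible} if it has at most $2^k$ clauses and width at most $w$.

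The method of~\cite{W13} would guess a small description of a proof $\pi$ and check it quickly, contradicting the choice of ${\cal L}$. Small depth-3 circuits describe $\pi^{-1}(0)$ and $\pi^{-1}(1)$ as unions of admissible CNFs. We would have to check that the guessed CNFs cover almost every query, but estimates for a few CNFs at a time do not determine the measure of a union.

They do determine the measure of a \emph{disjoint} union. We therefore try to build a partition greedily. If the attempt gets stuck, the set that remains is hard for depth-3 circuits.

\subsection{A partition or a hard function}
\begin{algorithm}[greedy partition]\label{alg:greedy}\ \\
Input: $x\in\{0,1\}^n$.
\begin{enumerate}
\item If no $\pi$ passes at every $z$, stop. Otherwise let $\pi$ be the lexicographically first one that does.
\item For $b=0,1$, set $R=\pi^{-1}(b)$, and repeat the following while $R\ne\emptyset$.
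\begin{enumerate}
\item Look for an admissible $\psi$ with $\psi^{-1}(1)\subseteq R$ and $|\psi^{-1}(1)|\ge2^{-k}|R|$.
\item If there is none, halt and report \emph{stuck at $R$}.
\item Otherwise record the first such $\psi$ with label $b$, and delete $\psi^{-1}(1)$ from $R$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

For $x\in\{0,1\}^n$, $z\in\{0,1\}^{2n-1}$ and $e\in\{0,1\}$, define
\[
 f(x,z,e)=e\oplus\bigl[\text{on input $x$, Algorithm~\ref{alg:greedy} is stuck at a set containing $z$}\bigr].
\]
Let $f=0$ on lengths not divisible by $3$ and on the finitely many lengths that are too small.

\begin{lemma}\label{lem:greedy}
The function $f$ belongs to $\ENP$, and the following hold for $x\in\{0,1\}^n$.
\begin{enumerate}
\item If Algorithm~\ref{alg:greedy} is stuck on $x$, then $f_{3n}$ has no depth-3 circuit of size at most $2^k$ and bottom fan-in at most $w$.
\item If $x\in{\cal L}$ and the algorithm is not stuck, it records at most $4n2^k$ CNFs. Their solution sets partition $\{0,1\}^r$, and on each part $\pi$ equals the label.
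\end{enumerate}
\end{lemma}
\begin{proof}
After $j$ deletions we have $|R|\le2^r(1-2^{-k})^j$, which is less than $1$ for $j=r2^k$. Hence at most $2r2^k\le4n2^k$ CNFs are recorded, and the second assertion follows from the construction.

Each search in the algorithm asks for the first string of length $2^{O(n)}$ having a property that can be checked in time $2^{O(n)}$. An NP oracle finds that string bit by bit. There are $2^{O(n)}$ searches, so $f\in\ENP$.

Suppose that the algorithm is stuck at $R$ and that $f_{3n}$ has a circuit of the stated kind. If its top gate is OR, fix $x$ and $e=0$. If its top gate is AND, fix $x$ and $e=1$, and negate the circuit by De Morgan's laws. In either case $R$ is the union of the solution sets of at most $2^k$ admissible CNFs. One of them has at least $2^{-k}|R|$ solutions, so the algorithm was not stuck at $R$, a contradiction.
\end{proof}

\subsection{Checking a partition}
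Put $\epsilon=2^{-5k}$, and let $\widetilde p$ denote an estimate within $\epsilon$ returned by the algorithm assumed in Theorem~\ref{th:lower}. Substituting a projection into a CNF increases neither its width nor its number of clauses. All the estimates below are therefore available.

\begin{algorithm}[nondeterministic test for $x\in{\cal L}$]\label{alg:verify}\ \\
Input: $x\in\{0,1\}^n$.
\begin{enumerate}
\item Guess $M\le4n2^k$ admissible CNFs $\psi_1,\dots,\psi_M$ and labels $b_1,\dots,b_M\in\{0,1\}$. Write $\psi_{i,l}=\psi_i\circ Q_l$.
\item For each $l\in[t]$, check that
\[
 \sum_i\widetilde p(\psi_{i,l})-\sum_{i<j}\widetilde p(\psi_{i,l}\wedge\psi_{j,l})\ge1-M^2\epsilon .
\]
\item For each clause of $\Gamma$, let its literals be on the variables $l_1,\dots,l_u$, where $u\le3$. For all $i_1,\dots,i_u$ such that the labels $b_{i_1},\dots,b_{i_u}$ falsify the respective literals, check that
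\[
 \widetilde p(\psi_{i_1,l_1}\wedge\dots\wedge\psi_{i_u,l_u})\le\epsilon .
\]
\item Accept if all checks succeed.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:verify}
Algorithm~\ref{alg:verify} runs in time $O(2^{0.7n})$. For large $n$, it accepts no $x\notin{\cal L}$, and it accepts every $x\in{\cal L}$ on which Algorithm~\ref{alg:greedy} is not stuck.
\end{lemma}
\begin{proof}
The algorithm computes $\poly(n)2^{3k}$ estimates, each in time $O(2^{n/2})$. Since $k\le n/20$, the time bound follows.

Let $x\in{\cal L}$ be an input on which Algorithm~\ref{alg:greedy} is not stuck, and guess the recorded partition. For each $z$ and $l$, exactly one $\psi_{i,l}(z)$ is true. With exact values, the left-hand side in Step~2 is thus $1$. It has at most $M^2$ terms, so the check succeeds. Every conjunction in Step~3 is unsatisfiable, because $\pi$ passes at every $z$. The algorithm accepts.

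Conversely, consider any accepting path. Define $\pi'(v)$ to be the label of the first $\psi_i$ satisfied by $v$, and $0$ if there is none. By Step~2 and Bonferroni's inequality, for each $l$,
\[
 \Pr_z[\,Q_l(z)\text{ satisfies no }\psi_i\,]\le2M^2\epsilon .
\]
Suppose that each $Q_l(z)$ satisfies some $\psi_i$ and that $\pi'$ fails at $z$. Then $z$ satisfies one of the conjunctions in Step~3, and each of these has probability at most $2\epsilon$. If $\Gamma$ has $t'$ clauses, we conclude that
\[
 \Pr_z[\,\pi'\text{ fails at }z\,]\le2tM^2\epsilon+2t'M^3\epsilon\le\poly(n)\,2^{-2k}<\frac12
\]
for large $n$. By Fact~\ref{f:pcp}, $x\in{\cal L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
If Algorithm~\ref{alg:greedy} were stuck on only finitely many inputs, Lemma~\ref{lem:verify} would put ${\cal L}$ in $\NTIME(2^{0.9n})$. So it is stuck at infinitely many lengths, and Lemma~\ref{lem:greedy} applies.
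\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:weak}}\label{sec:proofs}
\subsection{Reduction to Problem~\ref{prob:add}}
\begin{lemma}\label{lem:hyp}
An FPTAS for ${\cal H}$-polytopes implies hypothesis (a) of Theorem~\ref{th:weak}. So does each of (b) and (c). The same implications hold for nondeterministic algorithms.
\end{lemma}
\begin{proof}
Let $K=K(A,b)\subseteq[0,1]^d$ have $m$ inequalities, and let $\epsilon<1$. Since $\Vol(K)\le1$, relative error $\epsilon$ implies additive error $\epsilon$. This proves the first claim.

For (b) we use the standard powering argument, and may assume $\gamma<1$. The product $K^J$ is a 0/1 packing polytope with $Jm$ inequalities and volume $\Vol(K)^J$. The $J$-th root of its estimate approximates $\Vol(K)$ within ratio $\exp(m^{1-\gamma}J^{-\gamma})$. This ratio is at most $\exp(\epsilon/3)$ once $J\ge(3m/\epsilon)^{1/\gamma}$, which is polynomial in the input length.

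For (c), replace each nonempty constraint $x_{i_1}+\dots+x_{i_\ell}\le\beta$ by
\[
 0\le u_j-u_{j-1}-x_{i_j}\le\tau\quad(j=1,\dots,\ell),\qquad u_\ell\le\beta,
\]
where $u_0=0$ and $u_1,\dots,u_\ell$ are new variables. Let $K'$ be the resulting polytope and $\nu$ the total number of new variables. Taking the increments $u_j-u_{j-1}-x_{i_j}$ as coordinates preserves volume. Hence
\[
 \Vol\{x\in[0,1]^d\mid Ax\le b-d\tau\mathbf 1\}\le\tau^{-\nu}\Vol(K')\le\Vol(K),
\]
where zero rows of $A$ have been discarded. Tightening one constraint by $d\tau$ removes volume at most $d\tau$. So the two outer terms differ by at most $md\tau$. It suffices to take $\tau=\epsilon/(2md)$ and approximate $\Vol(K')$ with relative error $\epsilon/2$.
\end{proof}

From now on we assume that Problem~\ref{prob:add} is solvable, possibly nondeterministically, in time $2^{O(\log^cN)}$. Hypothesis (a) is the case $c=1$. Below, $\delta_0>0$ is a small rational constant, and constants hidden in $O(\cdot)$ do not depend on it.

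\subsection{Depth three}
Let $1\le c<2$, and take
\[
 k=\lfloor\delta_0\,n^{2/c-1}/\log n\rfloor,\qquad w=\infty .
\]
The CNFs in Theorem~\ref{th:lower} have $s\le3\cdot2^k$ clauses and are to be estimated within $\epsilon=2^{-5k}$. So $\log(2s/\epsilon)=O(k)$. By Theorem~\ref{th:count}, the logarithm of the running time is
\[
 O\bigl((\sqrt{nk\log n}+k)^c\bigr)=O(\delta_0^{c/2}n).
\]
This is at most $n/2$ for small $\delta_0$. Theorem~\ref{th:lower} gives a function in $\ENP$ with depth-3 size $2^{\Omega(n^{2/c-1}/\log n)}$ at infinitely many lengths. This is the last bound of Theorem~\ref{th:weak}, and for $c=1$ it is (i).

For (ii), let $c=1$, $k=\lfloor\delta_0n\rfloor$ and $w=\lfloor\delta_0n/\log n\rfloor$. The exponent in~\eqref{eq:time} is $O(\sqrt{\delta_0}\,n)$, so Theorem~\ref{th:lower} applies again. Passing from length $3n$ to length $n$ changes only the constants.

\subsection{Logarithmic depth}
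Let $f$ be the function in (ii), and let $n$ be a large length at which it is hard. Suppose that $f_n$ has a fan-in-two circuit of depth at most $a\log n$ and size at most $\beta n\log\log n$. By Fact~\ref{f:val}, we can cut $W=O_a(\beta n)$ wires to leave depth at most $\frac12\log n$.

Assign values to the cut wires. The output gate, and each gate feeding a cut wire, then depends on at most $\sqrt n$ input variables. Hence the condition that the assigned values are consistent and the output is $1$ is a CNF of width at most $\sqrt n$ with at most $(W+1)2^{\sqrt n}$ clauses. The OR of these CNFs over all $2^W$ assignments computes $f_n$.

This is a depth-3 circuit of size $2^{O_a(\beta n)+o(n)}$ and bottom fan-in at most $\sqrt n$. It contradicts (ii) if $\beta$ is small enough in terms of $a$ and $\delta$. This proves (iii).

\subsection{Constant depth}
We use the standard composition with parity. Let $f$ be the function in (i), fix $D\ge4$, and put
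\[
 k=\Bigl\lfloor\frac{\delta n}{3\log n}\Bigr\rfloor,\qquad t=k+2,\qquad
 \rho=\frac1{10}(10t)^{-(D-3)},\qquad u=\rho^{-1}\lceil\log(4n)\rceil .
\]
Define $F$ on $N=nu$ bits by replacing each input of $f_n$ with the parity of its own group of $u$ bits. Let $F=0$ on other lengths. Then $F\in\ENP$.

Let $n$ be a large length at which $f$ is hard, and suppose that $F_N$ has a depth-$D$ circuit of size at most $2^k$. Apply a $\frac1{10}$-random restriction, followed by $D-3$ independent $\frac1{10t}$-random restrictions.

A gate in the first layer is a CNF or DNF of width $1$. If every gate in layer $j$ has decision-tree depth less than $t$, then every gate in layer $j+1$ is a CNF or DNF of width less than $t$. Thus Fact~\ref{f:switch} applies layer by layer, with failure probability at most $2^{-t}$ for each gate. With probability at least $1-2^{k-t}=3/4$, every gate in layer $D-2$ ends with decision-tree depth less than $t$. Write each such gate with at most $2^t$ clauses or terms, and merge it into layer $D-1$. The result is a depth-3 circuit of size at most $2^{k+t}+2^k\le2^{2k+3}$.

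The combined restriction is $\rho$-random. So every group keeps a free variable with probability at least $1-n(1-\rho)^u\ge3/4$. Choose a restriction with both properties, and fix all but one free variable in each group. The circuit now computes $f_n$ up to negations of its inputs. This contradicts (i), since $2k+3<\delta n/\log n$.

Finally, $n=O(k\log k)$, so $N=O(k^{D-2}\log^2k)$ and $k=\Omega((N/\log^2N)^{1/(D-2)})$. This proves (iv). Together with Lemma~\ref{lem:hyp}, it completes the proofs of Theorems~\ref{th:main} and~\ref{th:weak}.\qed

\section{Intersections and Convex Hulls of Many Cross-polytopes}\label{sec:cross}
The cross-polytope with center $v\in\mathbb R^n$ and radius $r$ is
\[
 C(v,r)=\{x\mid\|x-v\|_1\le r\}
 =\{x\mid\langle\sigma,x\rangle\le r+\langle\sigma,v\rangle\ \text{for all }\sigma\in\{\pm1\}^n\}.
\]
The scheme of~\cite[Section~6]{AK2} for an intersection of cross-polytopes has an exponent that grows with their number. The ${\cal V}$-polytope studied there is the convex hull of a cross-polytope and a point. Extending either result to arbitrarily many cross-polytopes meets the following barrier.

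\begin{theorem}\label{th:cross}
Suppose that, given a list of cross-polytopes of arbitrary length, there is an FPTAS for one of the following:
\begin{enumerate}
\item the volume of their intersection, under the promise that it contains all their centers in its interior;
\item the volume of their convex hull.
\end{enumerate}
Then counting the solutions of a DNF has an FPTAS, and some function in $\ENP$ requires depth-3 size $2^{\Omega(n)}$ at infinitely many lengths.
\end{theorem}

An FPTAS for DNF counting would derandomize the algorithm of Karp and Luby~\cite{KL}, which is itself an old problem~\cite{LV}. The proof extends the thin-shell argument that~\cite[Section~5]{AK2} uses for two cross-polytopes.

Regard a CNF $\varphi$ as a 0/1 function on $\{\pm1\}^n$. Let $v_j\in\{0,\pm1\}^n$ be the signed incidence vector of clause $j$, and put $w_j=\|v_j\|_1$. The number of true literals of this clause at $\sigma$ is $\ell_j(\sigma)=(w_j+\langle v_j,\sigma\rangle)/2$. For $0<t\le1/(2n^2)$, define
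\begin{align*}
 K_1&=C(0,1+t)\cap\bigcap_jC\bigl(\tfrac t2v_j,\ 1+\tfrac t2w_j\bigr), & g_1&=\varphi,\\
 K_2&=\conv\Bigl(C(0,1)\cup\bigcup_jC\bigl(-\tfrac t2v_j,\ 1+t-\tfrac t2w_j\bigr)\Bigr), & g_2&=1-\varphi .
\end{align*}
The centers in $K_1$ are within $L_1$-distance $nt<1$ of one another, and all radii are at least $1$. So the promise holds.

\begin{lemma}\label{lem:shell}
For $i=1,2$ and uniform $\sigma\in\{\pm1\}^n$,
\[
 \left|\frac1{nt}\Bigl(\frac{n!}{2^n}\Vol(K_i)-1\Bigr)-\mathbb E\,g_i(\sigma)\right|\le n^2t .
\]
\end{lemma}
\begin{proof}
The cross-polytope of clause $j$ is given by the inequalities $\langle\sigma,x\rangle\le1+t\ell_j(\sigma)$ in $K_1$, and by $\langle\sigma,x\rangle\le1+t-t\ell_j(\sigma)$ in $K_2$. Therefore
\[
 C(0,1)\subseteq K_i\subseteq\{x\mid\langle\sigma,x\rangle\le1+tg_i(\sigma)\text{ for all }\sigma\},
\]
with equality on the right for $i=1$.

Let $V_\sigma$ be the volume of $K_i\setminus C(0,1)$ in the orthant with signs $\sigma$. If $g_i(\sigma)=0$, then $V_\sigma=0$. If $g_i(\sigma)=1$, then
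\[
 n!\,V_\sigma\le(1+t)^n-1\le nt(1+nt).
\]

For a lower bound when $g_i(\sigma)=1$, take $x$ with $\|x\|_1\le1+t$ and $\sigma_lx_l\ge t/2$ for every $l$. If $\sigma'$ differs from $\sigma$ in $e$ places, then $\langle\sigma',x\rangle\le1+t-te$. For $i=1$ this shows $x\in K_1$. For $i=2$, choose a clause $j$ falsified by $\sigma$. Then $\ell_j(\sigma')\le e$, so $x$ lies in the cross-polytope of that clause. In both cases,
\[
 n!\,V_\sigma\ge\bigl(1+t-\tfrac{nt}2\bigr)^n-\bigl(1-\tfrac{nt}2\bigr)^n\ge nt\bigl(1-\tfrac{n^2t}2\bigr).
\]
Summing over $\sigma$ and using $\Vol(C(0,1))=2^n/n!$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cross}]
Take $t=\epsilon/(2n^2)$, and approximate $\Vol(K_i)$ with relative error $\epsilon nt/6$. Since $n!\,2^{-n}\Vol(K_i)\le3$, Lemma~\ref{lem:shell} gives $p(\varphi)$ within $\epsilon$ in time $\poly(n,s,1/\epsilon)$, where $s$ is the number of clauses. Theorem~\ref{th:lower}, with $w=\infty$ and $k=\lfloor\delta_0n\rfloor$ for small $\delta_0$, yields the lower bound.

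For a DNF with terms $T_1,\dots,T_s$, use the identity of~\cite{KL},
\[
 \Pr\Bigl[\bigvee_jT_j\Bigr]=\sum_j\Pr[T_j]\,\Pr[\neg T_1\wedge\dots\wedge\neg T_{j-1}\mid T_j].
\]
Each conditional probability is $p(\psi)$ for a CNF $\psi$. Estimating each within $\epsilon/s$ gives total error at most $\epsilon\max_j\Pr[T_j]$, and hence relative error at most $\epsilon$.
\end{proof}

\section{Conclusion}
An FPTAS for the volume of ${\cal H}$-polytopes lies between two circuit lower bounds. It follows from exponential bounds for general circuits, and it implies nearly exponential bounds for depth-3 circuits. The second implication already holds for additive approximation of 0/1 packing polytopes. In our instances a variable may occur in very many constraints, so the barrier does not apply to the bounded-degree packing problems of~\cite{GS,BeR,GN}.

Three questions remain. Our argument gives nothing new for running time $2^{O(\log^cN)}$ with $c\ge4/3$, and we have not determined whether general ${\cal H}$-polytopes admit a quasi-polynomial approximation scheme. The loss of $\log n$ in Theorem~\ref{th:main}(i) comes from the ratio $\eta/h=w$ in Section~\ref{sec:reduction}, and we do not know whether it is necessary. Finally, our reduction to ${\cal H}$-polytopes takes subexponential time; we do not know whether approximate DNF counting reduces to their approximate volume in polynomial time.

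\end{document}
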